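# Batch-Dynamic Core Numbers in Sublogarithmic Work

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain a $(2+\varepsilon)$-approximation of all core numbers under batches of edge insertions and deletions. For fixed $\varepsilon$, the expected amortized work per update is $O(\log n\cdot\log\log\log n/\log\log n)$, and each batch has polylogarithmic depth. The best previous work bound was $O(\log n)$. Sequentially, the same method maintains a $(1+\varepsilon)$-approximation of the densest-subgraph value within the same bound.

## 1. Introduction

The core number $k(v)$ is the largest $k$ such that $v$ lies in a subgraph of minimum degree at least $k$. A $c$-approximation consists of estimates with $k(v)/c\le\hat k(v)\le k(v)$. The fully dynamic bounds for fixed $\varepsilon>0$ are as follows.

| Reference | Factor | Work per update | Depth per batch |
|---|---|---|---|
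| Sun, Chan, Sozio [2] | $4+\varepsilon$ | $O(\log^2n)$ amortized | sequential |
| Liu et al. [3] | $4+\varepsilon$ | $O(\log^2n)$ amortized | $O(\log^2n\log\log n)$ |
| Ghaffari, Koo [4] | $4+\varepsilon$ | $O(\log^9n)$ worst case | $O(\log^7n)$ |
| De Man, Dhulipala, Gowda, Wang [1] | $2+\varepsilon$ | $O(\log n)$ expected amortized | $O(\log^4n)$ |
| **This paper** | $2+\varepsilon$ | $o(\log n)$ expected amortized | $O(\log^6n)$ |

Under the OMv conjecture, no factor below two is possible with polylogarithmic update and query time [5].

For the related problem of maintaining a low out-degree orientation, Hiken and Wein [7] recently broke the logarithmic bound of Brodal and Fagerberg [6] for small arboricity. Later preprints give $O(\log\log n)$ [8] and iterated-logarithmic [9] bounds. An orientation certifies only upper bounds on core numbers. To our knowledge, no $o(\log n)$ bound was known for a $(2+\varepsilon)$-approximation of core numbers, even sequentially.

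**Theorem 1.** Fix $0<\varepsilon\le1$. There is a randomized parallel data structure for an initially edgeless $n$-vertex graph that, after every batch of edge insertions and deletions, holds estimates satisfying
$$\frac{k(v)}{2+\varepsilon}\le\hat k(v)\le k(v)\qquad\text{for all }v.$$
After $O(n)$ initialization, $T$ updates take expected work
$$O\!\left(T\,\frac{\log n\,\log\log\log n}{\log\log n}\right).$$
Each batch has depth $O(\log^6n)$. The accuracy and depth bounds always hold. Updates may depend on earlier estimates.

**Theorem 2.** Fix $0<\varepsilon\le1$. A sequential algorithm maintains a $(1+\varepsilon)$-approximation of $\max_{Y\ne\emptyset}|E(Y)|/|Y|$ in expected amortized time $O(\log n\log\log\log n/\log\log n)$ per edge update.

Both theorems improve $O(\log n)$ bounds of [1]. The improvement is in work: our depth exponent is larger, we do not optimize space or the dependence on $\varepsilon$, and our sequential algorithm is randomized.

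**Method.** Overloaded vertices repeatedly shed load onto their neighbors. In a graph that is sparse with some slack, this process competes with an offline orientation, which needs few changes (Section 2). The difficulty is a small subgraph whose density is close to the load limit. It can cause a great deal of work and must be found.

Our main new tool is a tester that finds such subgraphs (Section 3). It ranks vertices by recent activity, using $O(\log n/\log\log n)$ ranks, and searches above a randomly chosen rank. Section 4 uses testers to sort vertices into density classes. To bound the depth, we stop the testers early and correct the remaining errors locally (Sections 5 and 6).

**Borrowed ideas.** Comparison with an offline orientation comes from [6]. Lemma 3 adapts the hierarchy and augmenting-path argument of [7] to nearly tight capacities. Jumps before insertions, a potential measured against the current optimum, and the use of two tolerances in Lemma 10 follow [1]. Edge marking follows [11]. The level-growth arguments are standard; see [12].

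**Conventions.** Hidden constants may depend on $\varepsilon$. We use the binary-forking model as in [1]. Prefix sums take linear work and $O(\log n)$ depth. Semisorting and batched dictionary operations take linear expected amortized work and worst-case $O(\log^2n)$ depth [1, Appendix A.1].

Sets are stored as resizable arrays with back pointers. Changes to them are grouped by semisorts with fresh randomness. A dictionary locates input edges, and its hash function does not affect the output.

We use the standard *peeling order*: core numbers are nondecreasing along it, and each $v$ has at most $k(v)$ later neighbors.

## 2. An offline orientation lemma

An orientation assigns each edge to one endpoint, its *owner*. We write $H[A]$ for the set of edges of $H$ with both endpoints in $A$.

**Lemma 3.** Let $s\le b$ be positive integers and let $B\ge4$. Consider at most $B$ multigraphs $H_1,H_2,\dots$ on one vertex set, with sets $P_1,P_2,\dots$ of *pinned* vertices. Suppose $|H_a[Y]|\le b|Y\setminus P_a|$ for all $a$ and $Y$. With $H_0=P_0=\emptyset$, put
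$$L=\sum_a|H_a\setminus H_{a-1}|+b\sum_a|P_{a-1}\setminus P_a|.$$
The graphs can be oriented so that every vertex owns at most $b+3s$ edges, pinned vertices own none, and there are $O(L\log\log B)$ changes of owner between consecutive graphs. The constant depends only on $b/s$.

*Proof.* Treat a reappearing edge as a new edge, so each edge lives for an interval. Build a balanced binary tree on the indices, of height $d\le\lceil\log B\rceil$. For a node $z$, let $H_z$ and $P_z$ be the unions over its leaves.

At a leaf put $A_z=P_z$. If $z$ has children $l,r$, let $A_z$ maximize $|H_z[A]|-(b+2s)|A|$ over $A\supseteq A_l\cup A_r$. Put $E_z=H_z[A_z]$, which is empty at leaves. By maximality, or by the hypothesis at a leaf,
$$|H_z[Y\cup A_z]\setminus E_z|\le(b+2s)|Y|\qquad\text{whenever }Y\cap A_z=\emptyset.\tag{1}$$

*Counting.* For an internal node $z$, let $a$ be the last index in $l$. Define
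$$\nu_z=|E_z\setminus(E_l\cup E_r)|,\qquad J_z=(A_l\cap A_r)\setminus(P_a\cap P_{a+1}),$$
$$p_z=|(P_l\cap P_r)\setminus(P_a\cap P_{a+1})|.$$
We have three facts.

- By maximality, $\nu_z\ge(b+2s)|A_z\setminus(A_l\cup A_r)|$.
- All edges of $E_l\cap E_r$ lie in $H_a$, so $|E_l\cap E_r|\le b|J_z|$.
- Since $P_l\subseteq A_l$ and $P_r\subseteq A_r$,
$$|A_l\setminus P_l|+|A_r\setminus P_r|-|(A_l\cup A_r)\setminus P_z|=|J_z|-p_z.$$

Thus $f_z=|E_z|-(b+s)|A_z\setminus P_z|$ satisfies
$$f_z-f_l-f_r\ge\frac{s}{b+2s}\nu_z+s|J_z|-(b+s)p_z.$$
A vertex counted by $p_z$ has two successive, nonadjacent pinned indices whose lowest common ancestor is $z$. Hence $b\sum_zp_z\le L$. Also $f_z=0$ at leaves and $f_z\le L$ at the root. Summing, with $\chi_z=\nu_z+b|J_z|$, gives
$$\sum_z\chi_z=O(L),\qquad\sum_z|E_z|\le d\sum_z\nu_z=O(dL).\tag{2}$$

*Orienting.* Working upward, we orient $H_t\cap E_z$ for every index $t$ below $z$. For indices in $l$, keep the orientations already built on $E_l$. Add one fixed orientation of $F=(H_l\cap E_z)\setminus E_l$ in which $A_l$ owns nothing.

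To construct it, note that every edge of $F\cap E_r$ lies in $H_{a+1}$. Give it the owner that child $r$ uses at index $a+1$, unless that owner is in $A_l$. At most $\nu_z+(b+3s)|J_z|\le4\chi_z$ edges of $F$ remain unassigned.

Suppose $i\ge1$ edges are unassigned. Let $Z_0$ be their endpoints outside $A_l$. Obtain $Z_{h+1}$ from $Z_h$ by adding the endpoints outside $A_l$ of all edges owned by $Z_h$. By (1), $(b+2s)|Z_0|\ge i$. As long as every vertex of $Z_h$ owns $b+3s$ edges, (1) also gives
$$(b+3s)|Z_h|\le\min\{|E_z|,\ (b+2s)|Z_{h+1}|\}.$$
So a vertex with spare capacity is reached for some $h=O(1+\ln(|E_z|/i))$. Shifting ownership along the path assigns one more edge.

If $\xi\le4\chi_z$ edges were unassigned initially, the total number of changes is
$$O\!\left(\xi\ln\frac{e|E_z|}{\xi}\right)=O\!\left(\chi_z\ln(d+2)+\frac{|E_z|}{d+2}\right).$$
Treat the indices in $r$ symmetrically. At the root, (1) and Hall's theorem give a fixed orientation of the remaining edges, with all owners outside the root's set $A_z$.

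Between indices $a$ and $a+1$, only edges of $E_z$ can change owner. Each such edge is counted by $\nu_z$, lies in $E_l\cap E_r$, or was unassigned or shifted at $z$. By (2), the total is $O(L\log(d+2))$. ∎

## 3. A density tester

### 3.1 Interface

A tester has a threshold $\theta\ge1/2$ and a constant gap $0<\delta\le1$. Put $\theta^+=(1+\delta)\theta$ and $q=2\lceil48/\delta\rceil$.

It holds an initially edgeless multigraph of size polynomial in $n$. Each vertex is *active* or *passive*. At most $n$ vertices are active, and every edge has an active endpoint. For a set $Y$ of active vertices, $e(Y)$ counts the edges whose active endpoints all lie in $Y$.

Each edge splits one unit between its endpoints, in *shares* that are multiples of $1/q$. Passive endpoints have share zero. A vertex's *load* is the sum of its shares. It is *overloaded* if its load exceeds $\theta^+$, and the difference is its *excess*.

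A *step* has three phases.

1. **Modify.** The caller simultaneously inserts and deletes edges and activates and deactivates vertices. A new edge goes entirely to an active endpoint. Shares of deactivated vertices move to the other endpoints. The *size* of the modification is the number of edge changes plus $\theta$ times the number of vertex changes.
2. **Report.** The tester may report a set $Y$ with $e(Y)\ge\theta|Y|$. The report has *weight* $e(Y)$.
3. **Fire.** All overloaded vertices fire simultaneously. A firing vertex transfers $1/q$ along each edge on which it has a positive share and whose other endpoint is active.

A step with no modification and no overloaded vertex is skipped.

Let $\Lambda_t$ be the total load, just before firing, of the vertices that fire in step $t$. Only this load moves, so
$$\text{the total excess after step }t\text{ is at most }\Lambda_t.\tag{3}$$

Let $B\ge4$ be the least power of two with $B^{B^2}\ge n$. Put
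$$R=B^2,\qquad K=\lceil\log\log B\rceil,\qquad W=RK=O\!\left(\frac{\log n\,\log\log\log n}{\log\log n}\right).$$

**Proposition 4.** Consider an execution with a bounded number of steps, whose modifications may depend on the past. Let $U$ be the total size of its modifications plus the total weight of its reports. Reports can be chosen so that both $\mathbb E\sum_t\Lambda_t$ and the expected work are $O(W\,\mathbb EU)$. Each step has depth $O(\log^2n)$.

For the proof, define
$$\theta_i=\frac{\lceil q\theta\rceil+i\lfloor q\delta\theta/6\rfloor}{q}\qquad(0\le i\le5).$$
These numbers lie in $[\theta,\theta^+]$, and successive ones differ by at least $\delta\theta/12$. Consequently
$$1-\frac2q-\frac{\theta}{\theta_1}\ge\frac\delta{48},\qquad1-\frac2q-\frac{\theta_4}{\theta^+}\ge\frac\delta{48}.\tag{4}$$

### 3.2 Firing and static search

The first lemma holds regardless of which active vertices fire.

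**Lemma 5.** Fix an edge. For each firing phase of its life, name an active endpoint as its owner. Suppose the owner changes $\psi$ times and there are $o$ firings by the current owner. Let $\lambda$ be the sum, over all firings of either endpoint, of that endpoint's share before the phase. Then
$$(1-2/q)\lambda\le o+q(\psi+1).$$

*Proof.* Let $z$ be the non-owner's share, and put $\Pi=z^2+\min(z,1-z)/q\in[0,1]$. Consider a transfer by an endpoint with share $x$. Let $y=1$ if it is the owner and $y=0$ otherwise.

The first term of $\Pi$ changes by $-2(x-y)/q+1/q^2$. Since $q$ is even, the second changes by $1/q^2$ if $x>1/2$ and by $-1/q^2$ otherwise. Therefore
$$(1-2/q)x\le y-(q/2)\,\Delta\Pi.$$
If both endpoints transfer, perform the transfers in turn. This only increases the share of the second. A firing without a transfer has $x=0$ or $x=y=1$, and satisfies the inequality with $\Delta\Pi=0$.

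Between firing phases, shares change only if an endpoint becomes passive, and then $\Pi=0$. So between phases only a change of owner can increase $\Pi$, and by at most one. Summing proves the lemma. ∎

For a set $X$ of active vertices, let $\Gamma(X)=\max_{Y\subseteq X}(e(Y)-\theta_1|Y|)$.

**Lemma 6 (Search).** Given $X$, the edges counted by $e(X)$, and an integer $t\ge96q/\delta$, we can find $Y\subseteq X$ such that
$$e(Y)\ge\theta|Y|,\qquad\Gamma(X)=O\big(e(Y)+\theta|X|/t\big).$$
The expected work is $O(t(\theta|X|+\Gamma(X)))$ and the depth is $O(t\log n+\log^2n)$.

*Proof.* Write $\Gamma=\Gamma(X)$. On a scratch copy of these edges, run $t$ firing phases with load limit $\theta_1$. Every phase has firing load at least $\Gamma$, so the total firing load $\Lambda'$ is at least $t\Gamma$.

Let $Y_i$ be the set of vertices that fire at least $i$ times. Then $\sum_i|Y_i|\le\Lambda'/\theta_1$. Apply Lemma 5, giving each edge to an active endpoint that fires least often. This yields $(1-2/q)\Lambda'\le\sum_ie(Y_i)+q\,e(X)$. Using (4) and $e(X)\le\theta_1|X|+\Gamma$,
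$$\sum_{i=1}^t\big(e(Y_i)-\theta|Y_i|\big)\ge\frac{\delta t\Gamma}{48}-q\,e(X)\ge\frac{\delta t\Gamma}{96}-q\theta_1|X|.$$
Return whichever of $\emptyset,Y_1,\dots,Y_t$ maximizes $e(Y)-\theta|Y|$. Once adjacency arrays are built, each phase and each evaluation takes linear work and $O(\log n)$ depth. ∎

### 3.3 Choosing reports

Let $A$ be a sufficiently large integer constant. Put $M=AK$ and $n_j=B^{R-j}$.

Every vertex has a *rank* in $\{0,\dots,R\}$. Initially active vertices have rank zero. Passive vertices have rank $R$, and a vertex keeps this rank when activated. Let $X_j$ be the set of active vertices of rank at least $j$.

For each level $0\le j<R$, time is divided into *$j$-epochs*. An *entry* of a $j$-epoch is an event during it in which a vertex joins $X_{j+1}$, by activation or by an increase of rank. There are two rules.

- When a vertex has fired $M$ times at rank $j$ in the current $j$-epoch, its rank becomes $j+1$.
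- In the report phase, find the smallest $i$ whose current epoch has at least $n_{i+1}$ entries. If there is none, do nothing. Otherwise draw $j$ uniformly from $\{0,\dots,R-1\}$. If $j\ge i$, report the result of Search on $X_j$ with $t=AB$. In either case, end the epochs at all levels at least $i$, and lower all ranks in $X_{i+1}$ to $i$.

A $j$-epoch starts with $X_{j+1}$ empty. During it, a vertex of rank at least $j$ keeps that property, as does a vertex of rank greater than $j$. Since $n_R=1$, every active vertex has rank below $R$ when a firing phase begins.

### 3.4 Proof of Proposition 4

Until we choose $A$, hidden constants are independent of it. Let $\Lambda=\sum_t\Lambda_t$. Let $N\le\Lambda/\theta^+$ be the number of firings, and let $\phi$ be the total number of entries. Then
$$\theta\phi\le\Lambda/M+RU.\tag{5}$$

Cut off the $R$ unfinished epochs at the end of the execution. For a $j$-epoch $\mathcal E$, let $X_{\mathcal E}$ and $\Gamma_{\mathcal E}$ be $X_j$ and $\Gamma(X_j)$ at its end, before ranks are lowered. Its *parent* is the enclosing $(j-1)$-epoch, or the whole execution if $j=0$. The rules imply:

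- **(a)** If $\mathcal E$ is not last in its parent, then $|X_{\mathcal E}|\le n_j$ and $\mathcal E$ has at least $n_j/B$ entries.
- **(b)** If $j\ge1$, then $|X_{\mathcal E}|$ is at most the number of entries of its parent.

**Step 1: dense parts are paid for by reports.** Apply (a) to epochs that are not last in their parent and (b) to the others. This gives $\sum|X_{\mathcal E}|\le(B+1)\phi$ over finished epochs. Conditional on the past, each ending epoch is searched with probability $1/R$. Each unfinished epoch has $\Gamma_{\mathcal E}\le U$. Lemma 6 therefore gives
$$\mathbb E\sum_{\mathcal E}\Gamma_{\mathcal E}=O\big(R\,\mathbb EU+\mathbb E[\theta\phi]/A\big).\tag{6}$$

**Step 2: an orientation for each epoch.** Fix an outcome of the execution. For the analysis, replace every edge by $q$ *copies*.

A copy is *relevant* to a $j$-epoch $\mathcal E$ if it exists at some moment of $\mathcal E$ and both endpoints have rank at least $j$ at the end of $\mathcal E$. Pin the set $P_{\mathcal E}$ of vertices that are passive at some moment of $\mathcal E$. Let $\alpha_{\mathcal E}$ count the activations during $\mathcal E$.

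At most $\alpha_{\mathcal E}$ pinned vertices are active at the end. Hence, among the relevant copies that exist throughout $\mathcal E$, any vertex set $Y$ spans at most
$$q\theta_1|Y\setminus P_{\mathcal E}|+q(\theta_1\alpha_{\mathcal E}+\Gamma_{\mathcal E}).$$
By the deficiency form of Hall's theorem, discarding at most $q(\theta_1\alpha_{\mathcal E}+\Gamma_{\mathcal E})$ of these copies leaves a graph $H_{\mathcal E}$ satisfying the hypothesis of Lemma 3 with $b=q\theta_1$.

Call a relevant copy outside $H_{\mathcal E}$ *exceptional* in $\mathcal E$. Each modification lies in $R$ epochs, so the number $\Xi$ of exceptional copy–epoch pairs satisfies
$$\Xi=O\Big(RU+\sum_{\mathcal E}\Gamma_{\mathcal E}\Big).\tag{7}$$

Split the epochs of each parent into consecutive groups of $B$, the last group possibly shorter. Apply Lemma 3 to each group, with $s=q(\theta_1-\theta_0)$. Call the resulting owners *offline owners*. In each epoch, a vertex is the offline owner of at most $q\theta_4$ copies.

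We bound the sum of the parameters $L$. Within a group, a maximal run of graphs containing a given copy either reaches the last epoch or is followed by an epoch in which the copy is exceptional. The last graph has at most $q\theta_1|X_{\mathcal E}|$ copies. There are three cases.

- If the group is not last in its parent, (a) bounds $|X_{\mathcal E}|$ by the number of entries in the group.
- If it is last and $j\ge1$, use (b).
- For the last group at level zero, the graph has at most $qU$ copies.

Finally, a vertex ceases to be pinned only after an activation. Thus $\sum L=O(\theta\phi+RU+\Xi)$. Including changes between successive groups of one parent, the number of changes of offline owner is
$$O\big(K(\theta\phi+RU+\Xi)\big).\tag{8}$$

**Step 3: combining the levels.** In a firing phase, the *level* of a copy is the smaller rank of its endpoints. Suppose it is $j$, and let $\mathcal E$ be the current $j$-epoch. The copy is relevant to $\mathcal E$. Say that a vertex *escapes* if it has rank greater than $j$ at some moment of $\mathcal E$. Choose the copy's owner as follows.

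- If exactly one endpoint escapes, choose the other.
- If both escape, choose the one that escapes later, with a fixed rule for ties.
- If neither escapes, choose the offline owner, or a fixed endpoint if the copy is exceptional.

This choice depends only on the copy and $\mathcal E$. While the copy has level $j$, its owner has rank exactly $j$ and is therefore active.

Let $\tau(v)\le M$ count the firings of $v$ at rank $j$ in $\mathcal E$. Consider a nonexceptional copy with owner $u$ and offline owner $w$. We claim $\tau(u)\le\tau(w)$. If $u\ne w$, then $w$ escapes. Since $w$ is not pinned, it escapes by firing, so $\tau(w)=M$. Summing over copies and epochs, the number of firings by owners is at most
$$q\theta_4N+M\Xi.\tag{9}$$

Next we count changes of owner. Call a copy *special* in $\mathcal E$ if it is exceptional or its offline owner escapes. There are at most $\Xi+q\theta_4\phi$ special pairs. A nonspecial copy is owned by its offline owner.

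Suppose a copy has level $j$ in epoch $\mathcal E$ and has a different owner in the next firing phase. One of the following holds.

- The epoch $\mathcal E$ continues. Then both endpoints have escaped, so the copy is special in $\mathcal E$. This happens at most once for the pair.
- The smallest level whose epoch ends is $i<j$. Both endpoints escaped in that $i$-epoch, so the copy is special there.
- The smallest such level is $j$. The copy then has level $j$ in the next epoch of the same parent. It is special in one of these two epochs, or its offline owner changes.

Each special pair is charged a constant number of times. Hence (8) also bounds the number of changes of owner.

**Step 4: the firing load.** Sum Lemma 5 over all copies and divide by $q$. By (8) and (9),
$$(1-2/q)\Lambda\le\theta_4N+O\big(M\Xi+K(\theta\phi+RU)\big).$$
Use $N\le\Lambda/\theta^+$ and (4), take expectations, and substitute (5)–(7). The result is
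$$\mathbb E\Lambda\le O(MR)\,\mathbb EU+O(1/A)\,\mathbb E\Lambda.$$
These expectations are finite. A sufficiently large constant $A$ gives $\mathbb E\Lambda=O(W\,\mathbb EU)$.

**Step 5: implementation.** Store the positive-share edges of each vertex, the active vertices of each rank, and the overloaded vertices. Stamp each firing counter with its epoch, so counters need no explicit reset.

A vertex of load $\ell$ has at most $q\ell$ positive shares. Firing therefore costs $O(\Lambda)$. By (3), modifications cost $O(RU+\Lambda)$, including updates to the entry counters. Ending the epochs from level $i$ onward costs $O(|X_{i+1}|+R-i)$. This is bounded by a constant times the number of entries of the $i$-epoch, since $n_{i+1}\ge R-i$.

Listing the edges for a search in step $t$ costs $O(\theta|X_j|+\Lambda_t)$. Each step has at most one search. By Lemma 6, all searches together have expected cost
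$$O\left(\mathbb E\Lambda+\frac BR\,\mathbb E\Big[B\theta\phi+\sum_{\mathcal E}\Gamma_{\mathcal E}\Big]\right)=O(W\,\mathbb EU),$$
because $B^2=R$. A step uses a constant number of parallel primitives and at most one search with $t=O(B)$. Its depth is $O(\log^2n)$. ∎

## 4. Density classes

Fix a rational $0<\eta\le\varepsilon/100$ and put $k_c=\frac12(1+\eta)^c$. Let $C=O(\log n)$ be the least index with $k_C\ge2n$.

Each vertex has a *class* $c(v)\in\{0,\dots,C\}$, initially zero. The class of an edge is the smaller class of its endpoints. Put $S_c=\{v:c(v)\ge c\}$. A reclassification that changes these sets to $S'_c$ has *cost*
$$\sum_{c\ge1}\Big(k_c\,|S_c\triangle S'_c|+|E(S_c)\triangle E(S'_c)|\Big).$$
We use the potential
$$\Phi=\sum_{c=1}^C\Big(\max_Yf_c(Y)-f_c(S_c)\Big),\qquad f_c(Y)=|E(Y)|-k_c|Y|.$$
It is nonnegative and initially zero. A reclassification increases it by at most its cost.

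### 4.1 Two testers per class

**Packing.** The packing tester of class $c$ holds the edges of class $c$. Its active vertices are those of class $c$. It uses $\theta=k_{c+2}$ and $\delta=\eta$, so its load limit is $k_{c+3}$.

Together, the packing testers assign shares to all edges. An edge between different classes is held entirely by its lower-class endpoint. To *apply* a packing report $Y$, move $Y$ to class $c+1$. A nonempty report forces $k_{c+2}<n$, so this class exists.

**Covering.** For $c\ge1$, put $\mu_c=\lceil2k_c/\eta\rceil$. Each vertex of class $c$ *marks* $\mu_c$ of its incident class-$c$ edges, or all of them if there are fewer. It is *full* if it marks $\mu_c$ edges.

The covering tester of class $c$ has the same active vertices as the packing tester. It holds the edges marked by both endpoints. For each unused mark of a vertex, it also holds an edge from that vertex to a permanently passive dummy. It uses $\theta=\mu_c-(1-2\eta)k_c$ and $\delta=\eta^2/3$. To *apply* a covering report $Y$, move its nonfull vertices to class $c-1$.

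Define the *cover* $a(v,e)$ to be $0$ if $v$ does not mark $e$, and $1$ if only $v$ marks it. If both endpoints mark $e$, it is one minus the share of $v$ in the covering tester. The two covers of an edge sum to at most one. The total cover of $v$ is $\mu_c$ minus its covering load. Since $\delta\theta\le\eta k_c$,
$$\sum_ea(v,e)\ge(1-3\eta)k_{c(v)}-(\text{covering excess of }v).\tag{10}$$

**Lemma 7.** A reclassification of cost $\kappa$, together with $u$ edge updates, induces tester modifications of total size $O(\kappa+u)$. They can be computed in $O(\log^2n)$ depth and $O(\kappa+u)$ expected amortized work, beyond work already charged to the testers.

*Proof.* An edge that changes class contributes at least one to $\kappa$. A vertex moving between classes $c$ and $c'$ contributes at least $k_{\max(c,c')}$.

Store each vertex's incident edges by edge class, separating marked from unmarked edges. Edges whose class falls are listed at a falling endpoint, under classes above its new class. If an edge's class rises, every endpoint of its old class moves, and one of them has a positive packing share. The edge is therefore found by the scan made when that vertex is deactivated.

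Moving vertices choose all their marks afresh. Other vertices keep their valid marks and add marks as needed. This takes $O(1)$ changes per edge that is updated or changes class. ∎

**Lemma 8.** Applying all packing reports of one step, or all covering reports of one step, has cost $O(w)$ and decreases $\Phi$ by $\Omega(w)$. Here $w$ is the total weight of the applied reports.

*Proof.* Reports of one kind from different classes change different sets $S_c$, so we can treat them separately.

A packing report adds $Y$ to $S_{c+1}$ and adds exactly $e(Y)\ge k_{c+2}|Y|$ edges to $E(S_{c+1})$. Its cost is at most $2e(Y)$. It increases $f_{c+1}(S_{c+1})$ by at least $\eta e(Y)/(1+\eta)$.

For a covering report, the number of edges marked by at least one vertex of $Y$ is
$$\mu_c|Y|-e(Y)\le(1-2\eta)k_c|Y|.$$
An edge has at most two marks, so at most $\eta|Y|$ vertices of $Y$ are full. Removing the nonfull ones from $S_c$ removes only edges marked by $Y$ from $E(S_c)$. Hence $f_c(S_c)$ increases by at least $\eta k_c|Y|$, at cost at most $2k_c|Y|$. Finally, $e(Y)=\Theta(k_c|Y|)$. ∎

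### 4.2 The effect of edge updates

We use the standard density decomposition; see [10]. Let $D(k)$ be the largest maximizer of $|E(Y)|-k|Y|$. By supermodularity, $D(k)$ shrinks as $k$ grows and grows when edges are inserted. The *local density* of $v$ is $\rho_v=\max\{k:v\in D(k)\}$, so $D(k)=\{v:\rho_v\ge k\}$. The largest local density is the densest-subgraph value. Moreover,
$$\sum_v\rho_v=|E|,\qquad k(v)/2\le\rho_v\le k(v).\tag{11}$$

For the equality, the maximum value decreases from $|E|$ to zero with derivative $-|D(k)|$ almost everywhere. The upper bound holds because $D(k)$ induces minimum degree at least $k$. The lower bound holds because adding a subgraph of minimum degree $2k$ to any set adds at least $k$ edges per new vertex.

Call the classes *accurate* if $\rho_v\le3k_{c(v)}$ for all $v$ and $\rho_v\ge k_{c(v)}/4$ for all nonisolated $v$. Before inserting an edge set $I$, we *jump* each vertex upward, if necessary, to the first class with $k_c\ge\deg_I(v)$.

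**Lemma 9.** Start with accurate classes. Delete a set $F$ of edges, perform the jumps, and insert $I$. Deletion increases $\Phi$ by $O(|F|)$, and insertion increases it by $O(|I|)$. If the jumps have cost $\kappa$, they change $\Phi$ by at most $O(|I|)-\kappa$.

*Proof.* In each part, primes denote values after the operation.

*Deletion.* Fix $c$ and put $Z=D(2k_c)$. Evaluating the old $f_c$ at $D'(k_c)\cup Z$ gives
$$\max f_c\ge\max f'_c+|F\cap E(Z)|-k_c|Z\setminus D'(k_c)|.$$
So the $c$-th term of $\Phi$ increases by at most
$$|(F\cap E(S_c))\setminus E(Z)|+k_c|Z\setminus D'(k_c)|.$$
An edge counted in the first term has an endpoint $v$ with $k_c\le k_{c(v)}$ and $\rho_v<2k_c$. By accuracy, this holds for $O(1)$ values of $c$.

A vertex counted in the second term has $k_c\le\rho_v-\rho'_v$. Its contributions form a geometric sum bounded by $O(\rho_v-\rho'_v)$. By (11), the total is $O(|F|)$.

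*Jumps.* The vertex part $\kappa_V$ of the cost is $O(\sum_v\deg_I(v))=O(|I|)$. The sets $S_c$ only grow, so $\Phi$ changes by $2\kappa_V-\kappa$.

*Insertion.* The $c$-th term increases by at most the number of new edges inside $D'(k_c)$ but not inside $S_c$. Consider a new edge, and let $v$ be an endpoint of minimum class. The edge is counted only when $k_{c(v)}<k_c\le\rho'_v$. Deletions and jumps preserve $\rho_v\le3k_{c(v)}$, so the number of such $c$ is
$$O\big(\rho'_v/k_{c(v)}\big)=O\big(1+(\rho'_v-\rho_v)/k_{c(v)}\big).$$
At most $k_{c(v)}$ new edges meet $v$. Summing and using (11) gives $O(|I|)$. ∎

## 5. Local correction

The testers may need many steps to remove all excess. We now obtain correct estimates at a cost proportional, up to logarithms, to the excess that remains.

Put $g=\lceil\log_{1+\eta}n\rceil+1$, so $(1+\eta)^g>n$.

**Lemma 10.** Consider a simple digraph on at most $n$ vertices, with capacities $\operatorname{cap}(u,v)\in[0,1]$ and a set of *seeds*. Give each vertex a weight $\omega_v\ge1/2$ that is at least its total outgoing capacity. For some $J=O(\log n)$, we can compute integer heights $h_v\ge0$ and a flow within the capacities such that:

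1. Every seed has height greater than $gJ$.
2. Every other vertex has net inflow at most $\eta\omega_v$.
3. The arc $(u,v)$ is saturated if $h_u\ge h_v+J$, and carries no flow if $h_u\le h_v$.
4. The set $X=\{v:h_v>0\}$ has weight at most $1+4/\eta$ times the weight of the seeds.

The computation has $O(\log^2n)$ rounds, each examining only vertices of $X$, their outgoing arcs of positive capacity, and the heads of those arcs.

*Proof.* Let $\gamma=\eta/24$ and $\zeta=\eta/(32n)$. Define $\varphi(j)=0$ for $j\le0$ and
$$\varphi(j+1)=\varphi(j)+\zeta\big(1+\lfloor\gamma\varphi(j)/\zeta\rfloor\big)\qquad(j\ge0).$$
Choose $J=O(\log n)$ with $\varphi(J)\ge1$. The flow on $(u,v)$ is always $\min\{\operatorname{cap}(u,v),\varphi(h_u-h_v)\}$.

Start with all heights zero and run $gJ+1$ rounds. In each round, raise by one every seed and every vertex with net inflow above $\eta\omega_v/2$. Properties 1 and 3 are immediate.

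In one round, an arc's flow $x$ changes by at most $\gamma x+\zeta$. A vertex satisfying property 2 has outflow at most $\omega_v$ and inflow at most $2\omega_v$. Its net inflow therefore changes by at most
$$3\gamma\omega_v+2n\zeta\le\eta\omega_v/4.$$
Its net inflow cannot increase in a round in which it rises, and cannot decrease in any other round. This proves property 2 by induction.

It also shows that a nonseed that has ever risen keeps net inflow at least $\eta\omega_v/4$. Vertices of height zero have nonnegative net inflow, and each seed has net inflow at least $-\omega_v$. Net inflows sum to zero, which gives property 4. ∎

**Lemma 11.** Suppose the testers have just completed a step with total firing load at most $\Delta$. In $O(\Delta\log^3n)$ expected work and $O(\log^4n)$ depth, we can compute classes $\hat c$ such that every nonisolated vertex satisfies
$$(1-10\eta)k_{\hat c(v)}\le k(v)\le2k_{\hat c(v)+6}.\tag{12}$$
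Reclassifying to $\hat c$ has cost $O(\Delta\log^2n)$.

*Proof.* By (3), the total excess is at most $\Delta$. Every overloaded vertex has just fired or received a transfer, so there are $O(\Delta)$ of them. If there are none, the construction below gives $\hat c=c$ and no computation is needed.

Treat all $c\in\{1,\dots,C\}$ independently and in parallel. Put
$$\mathcal H=\{v:k(v)>2k_{c+5}\},\qquad\mathcal L=\{v:k(v)<(1-10\eta)k_c\}.$$
We construct a set $T_c$ that contains $\mathcal H$ and avoids $\mathcal L$.

*Outside $S_c$.* Apply Lemma 10 on $V\setminus S_c$. The capacity of $(u,v)$ is the packing share of $u$ on $uv$. The weight of $v$ is the maximum of $k_{c+3}$ and its packing load. Seeds are the vertices with load above $k_{c+3}$.

The load limits in these classes are at most $k_{c+2}$, so the seeds have weight $O(\Delta)$. So does the resulting set $X_c^+$ of vertices of positive height. Moving shares along the flow, for the analysis only, leaves each nonseed with load at most $k_{c+4}$.

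We claim $\mathcal H\subseteq S_c\cup X_c^+$. For $i\le g$, let
$$Z_i=\{v\in\mathcal H\setminus S_c:h_v\le iJ\}.$$
These sets contain no seeds. At least $k_{c+5}|Z_i|$ edges inside $\mathcal H$ meet $Z_i$. For each one, the other endpoint is in $Z_{i+1}$, is in $S_c$, or is higher by at least $J$. In every case the edge is now held entirely by $Z_{i+1}$. Hence $|Z_{i+1}|\ge(1+\eta)|Z_i|$ for $i<g$, which forces $Z_0=\emptyset$.

*Inside $S_c$.* Let $d(v)$ be the degree in $G[S_c]$. On this graph define adjusted covers
$$a'(v,e)=(1-4\eta)a(v,e)+2\eta.$$
They still sum to at most one on each edge. Apply Lemma 10 with $\operatorname{cap}(u,v)=a'(v,uv)$ and $\omega_v=d(v)+k_c$. Seeds are the vertices with $\sum_ea(v,e)<(1-4\eta)k_c$ and $d(v)\le k_c/\eta$.

By (10), each seed has excess at least $\eta k_c$. The resulting set $X_c^-$ of vertices of positive height therefore has weight $O(\Delta)$.

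Interpret flow on $(u,v)$ as moving adjusted cover from $v$ to $u$. Each nonseed retains total cover at least
$$(1-4\eta)\sum_ea(v,e)+\eta d(v)-\eta k_c\ge(1-9\eta)k_c.$$

We claim that $S_c\setminus X_c^-$ avoids $\mathcal L$. Now let $Z_i=\{v\in\mathcal L\cap S_c:h_v\le iJ\}$. If a vertex of $Z_i$ retains positive cover on an edge, the other endpoint lies in $Z_{i+1}$ or outside $\mathcal L$. The earlier endpoint in the peeling order thus lies in $Z_{i+1}$. Consequently
$$(1-9\eta)k_c|Z_i|\le(1-10\eta)k_c|Z_{i+1}|\qquad(i<g).$$
Again the sets grow by a factor of at least $1+\eta$, so $Z_0=\emptyset$.

*The undecided vertices.* Put $O_c=S_c\setminus X_c^-$ and $Y_0=X_c^+\cup X_c^-$. Let $Y_{i+1}$ consist of the vertices of $Y_i$ with more than $2k_{c+5}$ neighbors in $Y_i\cup O_c$. Define $T_c=O_c\cup Y_g$.

We have $\mathcal H\subseteq O_c\cup Y_0$, and no vertex of $\mathcal H$ is ever removed. Thus $\mathcal H\subseteq T_c$.

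At least $k_{c+5}|Y_{i+1}\cap\mathcal L|$ edges join $Y_{i+1}\cap\mathcal L$ to $Y_i\cup O_c$. Their earlier endpoints in the peeling order lie in $Y_i\cap\mathcal L$, so there are at most $k_c|Y_i\cap\mathcal L|$ of them. Hence $Y_g\cap\mathcal L=\emptyset$, and $T_c$ avoids $\mathcal L$.

Let $\hat c(v)$ be the largest $c$ with $v\in T_c$, or zero if there is none. Since $T_C=\emptyset$, (12) follows.

*Work and depth.* For a fixed $c$, each round of Lemma 10 examines $O(\Delta)$ arcs. Finding a touched vertex's degree or edge lists in $G[S_c]$ costs an extra $O(\log n)$ once.

The final peeling also uses $O(\Delta)$ edges. Each is either held entirely by $X_c^+$ in the original packing shares, or is an edge of $G[S_c]$ meeting $X_c^-$. The work is thus $O(\Delta\log^2n)$ for each $c$. Vertices outside all the sets $X_c^\pm$ keep their classes. There are $O(\log^2n)$ rounds, each of depth $O(\log^2n)$.

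*Reclassification cost.* Vertices leaving $S_c$ lie in $X_c^-$, and contribute $O(\Delta)$ together with their lost edges. Vertices entering $S_c$ lie in $\bigcup_{c'\ge c}X_{c'}^+$. In the original shares they hold all the gained edges, so they contribute $O(\Delta\log n)$. Summing over $c$ completes the proof. ∎

## 6. The algorithm

Let $Q=A'\log^3n$ for a sufficiently large constant $A'$. Between batches we keep the testers, their classes $c$, and the corrected classes $\hat c$. Process a nonempty batch as follows.

1. Reclassify to $\hat c$, delete edges, jump, and insert edges. Combine the net changes into one modification of each affected tester.
2. Run one step of the testers with the prepared modifications. Let $\Delta_t$ be the total firing load plus the total report weight in this step, the $t$-th of the batch.
3. If $\Delta_t>\frac1Q\sum_{s\le t}\Delta_s$, apply all packing reports or all covering reports, whichever have larger total weight. Return to line 2 with the resulting modifications.
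4. Otherwise discard the reports, and compute $\hat c$ by Lemma 11 with $\Delta=\Delta_t$.

Report $\hat k(v)=(1-10\eta)k_{\hat c(v)}$ for nonisolated vertices and zero for isolated ones.

### Proof of Theorem 1

**Accuracy.** By (12), $\hat k(v)\le k(v)$. For a nonisolated vertex,
$$\frac{k(v)}{\hat k(v)}\le\frac{2(1+\eta)^6}{1-10\eta}\le2+\varepsilon.$$
By (11) and (12), the classes $\hat c$ are also accurate in the sense needed by Lemma 9.

**Depth.** Each $\Delta_t$ is either zero or between $1/2$ and $n^{O(1)}$. Whenever the loop continues, the running sum has grown by a factor of at least $1+1/Q$ and is still below $Q\Delta_t$. There are therefore $O(Q\log n)$ steps. Each has depth $O(\log^2n)$. Including the correction, the depth is $O(\log^6n)$.

**Work.** Let $\mathcal D$ be the sum of $\Delta_t$ over all steps of all batches. Let $\mathcal U$ be the sum of the quantities $U$ over all testers.

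The last steps of the batches contribute at most $\mathcal D/Q$ to $\mathcal D$. Discarded reports and corrective reclassifications thus have total weight and cost $O(\mathcal D\log^2n/Q)$. They increase $\Phi$ by at most that amount.

By Lemma 8, the decrease of $\Phi$ in line 3 pays, up to a constant, for the reclassification and for the reports of both kinds. Lemma 9 accounts for edge updates and jumps. Since $\Phi$ starts at zero and stays nonnegative, Lemma 7 gives, for every outcome,
$$\mathcal U=O\big(T+\mathcal D\log^2n/Q\big).$$

The number of steps is bounded, so Proposition 4 gives $\mathbb E\mathcal D=O(W\,\mathbb E\mathcal U)$. Since $W=O(\log n)$, a sufficiently large $A'$ yields
$$\mathbb E\mathcal U=O(T),\qquad\mathbb E\mathcal D=O(WT).$$
The testers and their modifications take $O(WT)$ expected work. The corrections take $O(\mathbb E\mathcal D\log^3n/Q)=O(WT)$. Proposition 4 allows modifications that depend on the past, so the argument covers adaptive updates. ∎

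### Proof of Theorem 2

Run the same algorithm sequentially, but continue the loop until $\Delta_t=0$ and put $\hat c=c$. No vertex is then overloaded.

If $k>k_{c+3}$, removing $D(k)\setminus S_{c+1}$ from $D(k)$ loses at most $k_{c+3}$ edges per removed vertex, by the packing shares. Hence $D(k)\subseteq S_{c+1}$.

If $c\ge1$ and $k=(1-3\eta)k_c$, adding $S_c$ to $D(k)$ gains at least $k$ edges per new vertex, by (10). Hence $S_c\subseteq D(k)$. Nonisolated vertices also have $\rho_v\ge1/2=k_0$, so they all satisfy
$$(1-3\eta)k_{c(v)}\le\rho_v\le k_{c(v)+3}.$$
In particular, the classes are accurate. If $c$ is the highest occupied class, $(1-3\eta)k_c$ is a $(1+\varepsilon)$-approximation of $\max_v\rho_v$. For an edgeless graph we report zero. Class counts and a pointer to the highest occupied class can be maintained within the reclassification cost.

Truncate the execution after any fixed number of steps, treating the last step's reports as applied. There are no corrections, so Lemmas 7–9 give $\mathcal U=O(T)$. Proposition 4 bounds the expected work by $O(WT)$, uniformly in the truncation. By monotone convergence, the full execution terminates almost surely and satisfies the same bound. ∎

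## References

1. Q. De Man, L. Dhulipala, K. N. Gowda, Z. Wang. Batch-dynamic coreness and applications with logarithmic work via balanced pressures. arXiv:2611.24905, 2026.
2. B. Sun, T.-H. H. Chan, M. Sozio. Fully dynamic approximate $k$-core decomposition in hypergraphs. *ACM TKDD*, 2020.
3. Q. C. Liu, J. Shi, S. Yu, L. Dhulipala, J. Shun. Parallel batch-dynamic algorithms for $k$-core decomposition and related graph problems. *SPAA*, 2022.
4. M. Ghaffari, J. Koo. Parallel batch-dynamic coreness decomposition with worst-case guarantees. *SPAA*, 2025.
5. Y. S. Couto, C. G. Fernandes. Hardness of dynamic core and truss decompositions. 2025.
6. G. S. Brodal, R. Fagerberg. Dynamic representations of sparse graphs. *WADS*, 1999.
7. S. Hiken, N. Wein. Dynamic edge orientation on low-arboricity graphs: breaking the $\log n$ barrier. arXiv:2611.10161, 2026.
8. Dynamic graph orientation in $O(\log\log n)$ amortized time. arXiv:2612.09982, 2026.
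9. Dynamic edge orientation in iterated logarithmic time. arXiv:2612.13679, 2026.
10. N. Tatti. Density-friendly graph decomposition. arXiv:1904.03467, 2019.
11. S. Solomon. Local algorithms for bounded degree sparsifiers in sparse graphs. *ITCS*, 2018.
12. S. Bhattacharya, M. Henzinger, D. Nanongkai, C. Tsourakakis. Space- and time-efficient algorithm for maintaining dense subgraphs on one-pass dynamic streams. *STOC*, 2015.
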